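# Online Output Prediction of Unknown Unstable Linear Systems: The Optimal Loss Is the Squared Mahler Measure Times the Kalman Loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kalman filter of an unknown, partially observed linear system can be learned online with polylogarithmic regret when the spectral radius is at most one. The explosive case has remained open. We settle it in terms of the Mahler measure $M$, the product of the moduli of the eigenvalues outside the unit circle. We construct a tuning-free data-driven predictor whose squared loss over $T$ steps is at most $M^2$ times that of any stable observer, plus $O(\log^3T)$, under arbitrary bounded disturbances. We then prove that under Gaussian noise no predictor improves the factor $M^2$, except on a Lebesgue-null set of systems. Around a generic system, the minimax regret against the Kalman filter is $(M^2-1)\,\mathrm{tr}(\Sigma)\,T+O(\log^5T)$, where $\Sigma$ is the innovation covariance. The case $M=1$ of the upper bound also answers an open question on model-free prediction of marginally stable systems with complex eigenvalues and adversarial disturbances.

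## 1 Introduction

Given a model of a detectable linear system, the Kalman filter predicts its output with bounded mean-square error, whether or not the system is stable [1]. When the model is unknown, a predictor must be learned from the trajectory being predicted. Its excess loss over the Kalman filter is called the regret. For non-explosive systems, those with spectral radius at most one, online least squares and its variants achieve polylogarithmic regret under stochastic noise [2–5]. Tsiamis and Pappas [2, Sec. 6] listed explosive, partially observed systems as an open problem. The case arises whenever one tracks a growing signal that one does not control.

The available results do not cover it. The finite-time analyses in [6,7] concern identification from full state measurements. Ran-Milo, Assos and Hazan [8] allow explosive modes, but assume that the inputs keep the outputs bounded. For autoregressions, it is classical that explosive roots keep the estimation part of the least-squares forecast error from vanishing, and the product of these roots appears in the limiting leverage of the regressors [9–11]. Those results concern one estimator and involve no hidden state. Under adversarial disturbances, even the marginally stable case is incomplete. Pai and Zheng [12] obtain polylogarithmic regret when the model is known or the spectrum is real, and leave open the model-free case with complex marginal eigenvalues.

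In this paper, we determine the optimal loss for an arbitrary spectrum. It is governed by the Mahler measure $M$, which is familiar from stabilization under communication constraints [13,14]. We first give a predictor that forms linear combinations of recorded outputs and uses no knowledge of the order, the horizon or the noise. On every trajectory, its loss is at most $M^2$ times that of any stable observer, plus an explicit remainder. No persistency of excitation is needed. We then prove matching lower bounds for all predictors, both in the local minimax sense and almost surely for almost every system. Thus the regret on explosive systems is linear, and we identify its exact slope.

**Notation:** $\|\cdot\|$ is the Euclidean norm, $\mathbf{col}(\cdot)$ stacks vectors, and $y_i$ is the $i$-th entry of $y$. All signals vanish at negative times. A filter $q=\sum_{i\ge0}q_i\sigma^i$ is a real power series in the delay $\sigma$, acting by $(qy)(t)=\sum_iq_iy(t-i)$. It is *monic* if $q_0=1$, and $\|q\|^2=\sum_iq_i^2$. For a real polynomial $a=\prod_{i=1}^d(1-\lambda_i\sigma)$ and a square matrix $A$, we set
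$$M(a)=\prod_{i=1}^d\max\{1,|\lambda_i|\},\qquad M(A)=M\big(\det(I-\sigma A)\big).$$
Sums $\sum_t$ run over $0\le t<T$.

## 2 Main Results

Consider the linear time-invariant system
$$x(t+1)=Ax(t)+Bu(t)+w(t),\qquad y(t)=Cx(t)+Du(t)+v(t),\tag{1}$$
with hidden state $x(t)\in\mathbb R^n$, input $u(t)\in\mathbb R^m$ and output $y(t)\in\mathbb R^p$. We allow $m=0$ and assume that $\theta=(A,C)$ is detectable. A *predictor* is a measurable, possibly randomized rule that computes $\hat y(t)$ from $u(0),\dots,u(t)$ and $y(0),\dots,y(t-1)$. Its loss is
$$L_T=\sum_{i=1}^pL_{T,i},\qquad L_{T,i}=\sum_t\big(y_i(t)-\hat y_i(t)\big)^2 .$$
For a gain $K$ such that $F=A-KC$ is Schur stable, let $L_T^K$ be the loss of the model-based observer
$$\hat x(t+1)=A\hat x(t)+Bu(t)+K[y(t)-\hat y^K(t)],\qquad \hat y^K(t)=C\hat x(t)+Du(t),\tag{2}$$
started at $\hat x(0)=0$. Probabilistic statements are made in the following setting.

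**Assumption 1.** The vectors $x(0)$, $w(t)$, $v(t)$, $t\ge0$, are independent zero-mean Gaussian with covariances $P_0\succeq0$, $\Sigma_w\succ0$, $\Sigma_v\succ0$. The input is deterministic and bounded.

We use some standard facts about the Kalman filter under Assumption 1 [1]. The Riccati equation has a stabilizing solution, which depends analytically on $\theta$. The innovations $e(t)$ of the exact filter are independent $\mathcal N(0,\Sigma(t))$ vectors. The matrices $\Sigma(t)$ converge geometrically to a limit $\Sigma=\Sigma(\theta)\succ0$, uniformly on compact sets of detectable pairs. The loss of the filter therefore satisfies
$$\mathbb E L_T^{\rm KF}=\mathrm{tr}(\Sigma)\,T+O(1),\qquad L^{\rm KF}_T/T\to\mathrm{tr}(\Sigma)\quad\text{almost surely.}\tag{3}$$

### 2.1 Data-driven output predictor of unstable systems

Let $\kappa_j=e^{-\sqrt j}$, so that $\sum_{j\ge0}\kappa_j\le3$. We collect the data available at time $t$ in
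$$z(t)=\mathbf{col}\big(u(t),y(t-1)\big),\qquad \phi(t)=\mathbf{col}\big(\kappa_0^{1/2}z(t),\ \kappa_1^{1/2}z(t-1),\ \dots\big).$$
Only the first $t+1$ blocks of $\phi(t)$ can be nonzero.

As in behavioral data-driven prediction [15,16], we approximate $\phi(t)$ by a combination of earlier data vectors, and apply the same combination to the earlier outputs. We do this with two different penalties:
$$q^t=\arg\min_{q\ \rm monic}\ \|q\|^2+\|(q\phi)(t)\|^2,\tag{4}$$
$$\tilde q^t=\arg\min_{q\ \rm monic}\ \sum_{i\ge0}q_i^2/\kappa_i+\|(q\phi)(t)\|^2.\tag{5}$$
Both minimizers vanish beyond index $t$, so these are strictly convex least-squares problems in $t$ unknowns.

**Algorithm 1.** Set $r(0)=0\in\mathbb R^p$. For $t=0,1,\dots$:

1. Receive $u(t)$ and solve (4) and (5).
2. Form the forecast $f(t)=-\sum_{j=1}^tq^t_j\,y(t-j)$ and the hint $h(t)=-\sum_{j=1}^t\tilde q^t_j\,y(t-j)$.
3. For each $i$, output the point $\hat y_i(t)$ of $[h_i(t)-r_i(t),\,h_i(t)+r_i(t)]$ closest to $f_i(t)$.
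4. Receive $y(t)$ and set $r_i(t+1)=\max\{r_i(t),|y_i(t)-h_i(t)|\}$.

The forecast $f$ is that of ridge regression. We recall a known identity for it [17], with a short proof.

**Lemma 1.** *Let $\phi(0),\dots,\phi(T-1)$ be arbitrary vectors with Gram matrix $\Gamma$, and let $s(t)\ge1$ be the optimal value of (4). Then $\prod_ts(t)=\det(I+\Gamma)$, and for every scalar signal $\eta$,*
$$\sum_t\frac{[(q^t\eta)(t)]^2}{s(t)}=\min_g\Big\{\|g\|^2+\sum_t\big(\eta(t)-g^\top\phi(t)\big)^2\Big\}.\tag{6}$$

*Proof.* Let $N$ be the unit lower triangular matrix with $N_{t,t-j}=q^t_j$. Its row $t$ minimizes the quadratic form of $I+\Gamma$ among vectors whose entry $t$ is one and whose later entries are zero. The normal equations make the rows orthogonal for this form, so $N(I+\Gamma)N^\top=\mathrm{diag}(s(t))$. This gives the determinant, and shows that the left side of (6) is $\eta^\top(I+\Gamma)^{-1}\eta$. That is the optimal value of the ridge problem on the right. $\square$

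Our first result assumes nothing about how the data are generated.

**Theorem 1.** *Let $u,y$ be arbitrary signals, let $T\ge1$, and let $a=\prod_{j=1}^d(1-\lambda_j\sigma)$ be any real polynomial. Define*
$$\alpha^2=\sum_ja_j^2/\kappa_j,\qquad b^2=\max_{t<T}\|(au)(t)\|^2+\max_{t<T}\|(ay)(t)\|^2,$$
$$H=\alpha^2+3b^2,\qquad \Lambda=1+\log(1+b^2T^{2d+1}).$$
*For every coordinate $i$ and every square-summable $g$, Algorithm 1 satisfies*
$$L_{T,i}\le M(a)^2\Big[\|g\|^2+\sum_t\big(y_i(t)-g^\top\phi(t)\big)^2\Big]+41(m+p)H^2\Lambda^3.\tag{7}$$

*Proof.* Write $M=M(a)$, and note that $\|(az)(t)\|\le b$ for $t<T$.

*Step 1: the hint has error at most $H$.* Fix $t<T$, let $q=\tilde q^t$, and let $J$ be the optimal value of (5). The filter $a$ is feasible, so $J\le\alpha^2+3b^2=H$. Since filters commute,
$$y(t)-h(t)=(qy)(t)=\big(q(ay)\big)(t)-\sum_{j=1}^da_j\,(qy)(t-j).$$
The first term has norm at most $b\sum_j|q_j|\le\sqrt3\,b\,(\sum_jq_j^2/\kappa_j)^{1/2}$. The vectors $\kappa_{j-1}^{1/2}(qy)(t-j)$, $j\ge1$, are disjoint parts of $(q\phi)(t)$, and $\kappa_{j-1}\ge\kappa_j$. Hence the second term has norm at most $\alpha\|(q\phi)(t)\|$. By the Cauchy–Schwarz inequality,
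$$\|y(t)-h(t)\|\le(3b^2+\alpha^2)^{1/2}J^{1/2}\le H.\tag{8}$$

*Step 2: removing the explosive modes costs a factor $M^2$.* Reflect the explosive roots in the unit circle:
$$\tilde a=\prod_{|\lambda_j|\le1}(1-\lambda_j\sigma)\prod_{|\lambda_j|>1}(1-\sigma/\bar\lambda_j),\qquad \beta=\frac a{\tilde a}=\prod_{|\lambda_j|>1}\frac{1-\lambda_j\sigma}{1-\sigma/\bar\lambda_j}.$$
The filter $\beta$ is real, monic and analytic on the closed unit disc, and $|\beta|=M$ on the unit circle. Parseval's identity gives $\|q\beta\|=M\|q\|$.

Put $\psi=\beta\phi$, and let $s'(t)$ be the optimal value of (4) with $\psi$ in place of $\phi$. For every monic $q$, the filter $q\beta$ is feasible in (4). Therefore
$$s(t)\le\min_{q\ \rm monic}\big\{M^2\|q\|^2+\|(q\psi)(t)\|^2\big\}\le M^2s'(t).\tag{9}$$

*Step 3: the filtered data have a small log-determinant.* We have $\beta z=\tilde a^{-1}(az)$. The coefficients of $\tilde a^{-1}$ are bounded in modulus by those of $(1-\sigma)^{-d}$, of which the first $t+1$ sum to $\binom{t+d}{d}\le(t+1)^d$. Thus
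$$\sum_t\|(\beta z)(t)\|^2\le b^2T^{2d+1}\le e^\Lambda.$$
Let $\Psi$ have columns $\psi(0),\dots,\psi(T-1)$. The $m+p$ diagonal entries in block $j$ of $\Psi\Psi^\top$ are at most $\kappa_je^\Lambda$. Lemma 1 and Hadamard's inequality give
$$\sum_t\log s'(t)=\log\det(I+\Psi\Psi^\top)\le(m+p)\sum_{j\ge0}\log\big(1+e^{\Lambda-\sqrt j}\big)\le9(m+p)\Lambda^3.\tag{10}$$
For the last inequality, use $\log(1+e^x)\le\max\{x,0\}+e^{-|x|}$ and compare the terms $j\ge1$ with an integral. This bounds the sum by $\Lambda^3/3+5\Lambda+3$, and $\Lambda\ge1$.

*Step 4: clipping.* Let $\bar y$ be the point closest to $y_i(t)$ in the interval of line 3 of Algorithm 1. Then $|y_i(t)-\bar y|=r_i(t+1)-r_i(t)$, and by (8) these increments sum to at most $H$. Projection is nonexpansive and the interval has length at most $2H$, so
$$|\bar y-\hat y_i(t)|\le\mu(t):=\min\{|y_i(t)-f_i(t)|,\,2H\}.$$
Expanding the square gives $L_{T,i}\le\sum_t\mu(t)^2+5H^2$. By (9) and $1-1/x\le\log x$,
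$$\mu(t)^2=\frac{\mu(t)^2}{s'(t)}+\mu(t)^2\Big(1-\frac1{s'(t)}\Big)\le M^2\,\frac{(y_i(t)-f_i(t))^2}{s(t)}+4H^2\log s'(t).$$
Since $y_i(t)-f_i(t)=(q^ty_i)(t)$, summing over $t$ and applying (6) and (10) proves (7). $\square$

**Remark 1.** Hints were used for this prediction problem in [12], where they come from a known model or a fixed polynomial. The hint in (5) is learned from data and works for every spectrum. Expressing the present through past data with small coefficients also underlies the controller of [18]. Clipping at a running maximum is a standard device in online learning [19].

We now specialize Theorem 1 to system (1).

**Corollary 1.** *Run Algorithm 1 on system (1), and let $M=M(A)$.*

*(a) If $u,w,v$ are arbitrary bounded sequences, then $L_T\le M^2L_T^K+O(\log^3T)$, uniformly over $K$ in any compact set of stabilizing gains.*

*(b) Under Assumption 1, for every $i$,*
$$\mathbb EL_{T,i}\le M^2\Sigma_{ii}T+O(\log^5T),\qquad \limsup_{T\to\infty}L_{T,i}/T\le M^2\Sigma_{ii}\quad\text{almost surely}.$$
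*The first bound is uniform over compact sets of detectable pairs.*

*Proof.* Take $a=\det(I-\sigma A)$. As an identity of power series,
$$ay=C\,\mathrm{adj}(I-\sigma A)\big[x(0)+\sigma(Bu+w)\big]+a(Du+v).$$
The adjugate is a polynomial in $\sigma$. Hence $b=O(W_T)$, where
$$W_T=\|x(0)\|+\max_{t<T}\big(\|u(t)\|+\|w(t)\|+\|v(t)\|\big).$$
Unrolling (2) gives $\hat y^K(t)=\sum_{j\ge0}\Phi_jz(t-j)$, with $\Phi_0=[D\ \ CK]$ and $\Phi_j=[CF^{j-1}(B-KD)\ \ CF^jK]$ for $j\ge1$. Thus $\hat y_i^K(t)=g^\top\phi(t)$ for a vector $g$ with $\|g\|^2\le\sum_je^{\sqrt j}\|\Phi_j\|^2$. This series converges, uniformly on compact sets of parameters with $F$ Schur stable. Part (a) follows from (7).

For (b), let $K$ be the steady-state Kalman gain. Then $y-\hat y^K$ is an i.i.d. $\mathcal N(0,\Sigma)$ sequence plus a geometrically decaying transient. Its $i$-th sum of squares has mean $\Sigma_{ii}T+O(1)$, and equals $\Sigma_{ii}T+o(T)$ almost surely. Gaussian tail bounds give $W_T=O(\sqrt{\log T})$, almost surely and in every moment. So $H^2\Lambda^3=O(\log^5T)$, almost surely and in mean. The constants in the expectation bounds are locally bounded in $\theta$. $\square$

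**Remark 2.** If the spectral radius of $A$ is at most one, then $M=1$. Corollary 1(a) then gives regret $O(\log^3T)$ against the best observer in hindsight, with arbitrary complex eigenvalues and Jordan blocks. This answers the question left open in [12].

**Remark 3.** The algorithm does not use $a$, so (7) holds for all $a$ at once. Under linear time-invariant feedback, one may take the closed-loop characteristic polynomial. Under any feedback that keeps $u$ and $y$ bounded, one may take $a=1$, and the factor in (7) becomes one.

### 2.2 Lower bounds for arbitrary predictors

We work under Assumption 1 and fix $B,D,P_0,\Sigma_w,\Sigma_v$ and $u$. The predictor may know all of these. Only $\theta=(A,C)\in\mathbb R^{n^2+np}$ varies, and we write $M(\theta)=M(A)$.

Call $\theta$ *regular* if $A$ has distinct eigenvalues, none of modulus one, and the first entry of $C\xi$ is nonzero for every eigenvector $\xi$ of $A$. Regular pairs are observable and form an open set. Its complement is Lebesgue null, because it lies in the union of the zero sets of three nonzero polynomials. These are the discriminant of the characteristic polynomial, $\det(I-A\otimes A)$, and the observability determinant of the first output.

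The following lemma says that one record $Y=(y(0),\dots,y(T-1))$ is typical for only an exponentially small volume of systems. It is proved in the Appendix.

**Lemma 2.** *Every regular $\theta_\star$ is the center of a closed ball $U$ of regular pairs with the following property. There are a constant $c$ and, for all large $T$, closed sets $\mathcal E_T\subset U\times\mathbb R^{pT}$ such that*
$$\mathbb P_\theta\{(\theta,Y)\notin\mathcal E_T\}\le cT^{-2}\qquad\text{for all }\theta\in U,\tag{11}$$
$$\int_U\mathbf 1\{(\theta,Y)\in\mathcal E_T\}\,M(\theta)^{pT}\,d\theta\le cT^{3pn}\qquad\text{for all }Y\in\mathbb R^{pT}.\tag{12}$$

**Theorem 2.** *Let Assumption 1 hold.*

*(a) Let $\theta_\star$ be regular, and put $M_\star=M(\theta_\star)$ and $\Sigma_\star=\Sigma(\theta_\star)$. There are $c$ and $T_0$ such that, for all $T\ge T_0$ and every predictor,*
$$\sup_{\|\theta-\theta_\star\|\le1/T}\mathbb E_\theta L_T\ge M_\star^2\,\mathrm{tr}(\Sigma_\star)\,T-c\log^5T .$$

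*(b) For every predictor and Lebesgue-almost every $\theta$,*
$$\liminf_{T\to\infty}L_T/T\ge M(\theta)^2\,\mathrm{tr}\,\Sigma(\theta)\qquad\mathbb P_\theta\text{-almost surely}.$$

*Proof.* In (a) we bound the average over the ball, which suffices. By conditioning on the random seed and using Fubini's theorem, we may assume that the predictor is deterministic. We bound $L_{T,i}$ for a fixed $i$, and sum over $i$ at the end.

*Step 1: a density built from the predictor.* Let $G$ be an invertible $p\times p$ matrix whose first row is the $i$-th unit vector. Let $\varepsilon_1(t)=y_i(t)-\hat y_i(t)$ be the error of the given predictor. For $l\ge2$, let $\varepsilon_l(t)$ be the error in coordinate $l$ of Algorithm 1 run on $(u,Gy)$. Put $S_l=T^{-1}\sum_t\varepsilon_l(t)^2$, so that $S_1=L_{T,i}/T$. The signal $Gy$ is the output of a system of the form (1) with innovation covariance $G\Sigma G^\top$. Hence Corollary 1(b) applies to $S_2,\dots,S_p$.

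For $\nu_1,\dots,\nu_p>0$, define
$$\mathsf q(Y)=|\det G|^T\prod_t\prod_{l=1}^p(2\pi\nu_l)^{-1/2}\exp\Big(-\frac{\varepsilon_l(t)^2}{2\nu_l}\Big).$$
The vector $\varepsilon(t)$ is $Gy(t)$ minus a function of earlier outputs, so $\mathsf q$ is a probability density. It does not depend on $\theta$. The true density $\mathsf p_\theta(Y)$ is the product of the $\mathcal N(0,\Sigma(t))$ densities of the innovations $e(t)$. Therefore
$$\frac2T\log\frac{\mathsf p_\theta(Y)}{\mathsf q(Y)}=\sum_{l=1}^p\Big(\log\nu_l+\frac{S_l}{\nu_l}-1\Big)-\log\det(G\Sigma G^\top)+\Delta_T,\tag{13}$$
where
$$\Delta_T=\frac1T\sum_t\Big[\log\frac{\det\Sigma}{\det\Sigma(t)}+p-e(t)^\top\Sigma(t)^{-1}e(t)\Big].$$
The quadratic forms here are i.i.d. $\chi^2_p$ variables. So $\Delta_T\to0$ almost surely, and $\mathbb E_\theta\Delta_T=O(1/T)$ uniformly on the ball $U$ of Lemma 2.

*Step 2: proof of (a).* Draw $\theta$ uniformly from the ball of radius $1/T$ about $\theta_\star$, which lies in $U$ for large $T$. On this ball, $M(\theta)=M_\star+O(1/T)$ and $\Sigma(\theta)=\Sigma_\star+O(1/T)$. Let $\mathbb P$ be the joint law of $(\theta,Y)$, with expectation $\mathbb E$. Let $\mathbb Q$ be the law under which $\theta$ has the same distribution and $Y$ is independent of it with density $\mathsf q$.

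We have $\mathbb P(\mathcal E_T)\ge1-O(T^{-2})$ by (11). The ratio $M(\theta)^{pT}/M_\star^{pT}$ is bounded below on the ball, whose volume is of order $T^{-n^2-np}$. So (12) gives $\mathbb Q(\mathcal E_T)\le T^{O(1)}M_\star^{-pT}$. By the data-processing inequality for relative entropy,
$$\mathbb E\log\frac{\mathsf p_\theta(Y)}{\mathsf q(Y)}\ge\mathbb P(\mathcal E_T)\log\frac1{\mathbb Q(\mathcal E_T)}-\log2\ge pT\log M_\star-O(\log T).\tag{14}$$

Choose $G$ by Gram–Schmidt orthogonalization so that $G\Sigma_\star G^\top=\mathrm{diag}(\varsigma_1,\dots,\varsigma_p)$. Then $\varsigma_1=(\Sigma_\star)_{ii}$. We may assume $\mathbb ES_1<\infty$. Take $\nu_1=\mathbb ES_1$, which is positive because $\Sigma_v\succ0$, and take $\nu_l=M_\star^2\varsigma_l$ for $l\ge2$. Corollary 1(b) gives $\mathbb ES_l\le\nu_l+O(T^{-1}\log^5T)$ for $l\ge2$. Taking expectations in (13) and comparing with (14), we obtain
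$$\log\frac{\nu_1}{\varsigma_1}+(p-1)\log M_\star^2\ge p\log M_\star^2-O\Big(\frac{\log^5T}T\Big).$$
Hence $\mathbb EL_{T,i}=T\nu_1\ge M_\star^2(\Sigma_\star)_{ii}T-O(\log^5T)$. None of the constants depends on the predictor. Summing over $i$ proves (a).

*Step 3: proof of (b).* Fix $G$, $\nu$ and a ball $U$ from Lemma 2, and put
$$Z_T=\mathbf 1\{(\theta,Y)\in\mathcal E_T\}\,M(\theta)^{pT}\,\frac{\mathsf q(Y)}{\mathsf p_\theta(Y)} .$$
By (12) and Fubini's theorem, $\int_U\mathbb E_\theta Z_T\,d\theta\le cT^{3pn}$. So, for almost every $\theta\in U$, the series $\sum_TT^{-3pn-2}Z_T$ converges almost surely. By (11) and the Borel–Cantelli lemma, the indicator is almost surely one for all large $T$. Consequently
$$\liminf_{T\to\infty}\frac2T\log\frac{\mathsf p_\theta(Y)}{\mathsf q(Y)}\ge p\log M(\theta)^2.\tag{15}$$

Countably many balls $U$ cover the regular set. Thus, for almost every $\theta$, with probability one, (15) and the almost sure bounds of Corollary 1(b) hold for all rational $G$ and $\nu$ at once. Fix such a $\theta$ and such an outcome, and write $M=M(\theta)$.

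Let $S_*=\liminf_TS_1$. It does not depend on $G$ or $\nu$, and we may assume it is finite. Passing to the limit in (13) along a subsequence on which $S_1\to S_*$ gives
$$\log\nu_1+\frac{S_*}{\nu_1}-1+\sum_{l\ge2}\Big(\log\nu_l+\frac{M^2(G\Sigma G^\top)_{ll}}{\nu_l}-1\Big)-\log\det(G\Sigma G^\top)\ge p\log M^2.$$
By continuity, this holds for all admissible real $G$ and $\nu$. Choose $G$ with $G\Sigma G^\top=\mathrm{diag}(\varsigma_l)$, and take $\nu_l=M^2\varsigma_l$ for every $l$. The inequality becomes $S_*\ge\nu_1=M^2\Sigma_{ii}$. Summing over $i$ proves (b). $\square$

**Remark 4.** Passing from estimation accuracy to a lower bound on logarithmic loss for almost every parameter is Rissanen's argument [20]. Here the accuracy is exponential in $T$, which makes the excess loss linear. Using Algorithm 1 in the other $p-1$ coordinates turns the resulting bound on a determinant into a sharp bound for each output.

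**Remark 5.** The exceptional set in Theorem 2(b) cannot be removed, since a predictor may be the Kalman filter of one particular system.

### 2.3 Application to regret against the Kalman filter

Let $\mathcal R_T=L_T-L_T^{\rm KF}$ be the regret, as in [2].

**Corollary 2.** *Let Assumption 1 hold, and let the infima below range over all predictors.*

*(a) For every regular $\theta_\star$,*
$$\inf\ \sup_{\|\theta-\theta_\star\|\le1/T}\mathbb E_\theta\mathcal R_T=(M_\star^2-1)\,\mathrm{tr}(\Sigma_\star)\,T+O(\log^5T).$$

*(b) If $\Theta$ is a nonempty compact set of detectable pairs that is the closure of its interior, then*
$$\lim_{T\to\infty}\frac1T\inf\ \sup_{\theta\in\Theta}\mathbb E_\theta\mathcal R_T=\max_{\theta\in\Theta}\,\big(M(\theta)^2-1\big)\,\mathrm{tr}\,\Sigma(\theta).$$
*In particular, sublinear regret on $\Theta$ is possible if and only if $\Theta$ contains no explosive system.*

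*(c) Every predictor has $\liminf_T\mathcal R_T/T\ge(M(\theta)^2-1)\,\mathrm{tr}\,\Sigma(\theta)$ almost surely, for almost every $\theta$.*

*Algorithm 1 attains all three bounds.*

*Proof.* The upper bounds follow from Corollary 1(b) and (3). The lower bounds in (a) and (c) follow from Theorem 2 and (3), using $\Sigma(\theta)=\Sigma_\star+O(1/T)$ in (a). For (b), apply (a) at the regular interior points of $\Theta$. These are dense in $\Theta$, and $M$ and $\Sigma$ are continuous. $\square$

## 3 Numerical Examples

The values in this section are evaluated from the formulas above. No simulation is involved.

Consider the scalar system with $A=\lambda$ and $C=\Sigma_w=\Sigma_v=1$. The Riccati equation gives $\Sigma=1+\tfrac12\big(\lambda^2+\sqrt{\lambda^4+4}\big)$. The long-run losses per step are as follows.

| $\lambda$ | Known model, $\Sigma$ | Unknown model, $M^2\Sigma$ | Ratio |
|---|---|---|---|
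| 0.9 | 2.484 | 2.484 | 1 |
| 1.1 | 2.774 | 3.356 | 1.21 |
| 1.5 | 3.630 | 8.168 | 2.25 |
| 2 | 5.236 | 20.944 | 4 |

By Theorem 2(a), the third column remains optimal even if the predictor is told $(A,C)$ to within $1/T$.

Next take $A=\mathrm{diag}(2,\,1.5,\,0.5)$ and $C=[1\ 1\ 1]$. The optimal ratio is $9$, whereas the squared spectral radius is $4$. The second mode forms an exponentially small fraction of the output, yet it multiplies the ratio by $2.25$.

## 4 Concluding Remarks

We determined the cost of an unknown model in online output prediction of partially observed linear systems. The optimal loss is that of the Kalman filter multiplied by the squared Mahler measure. One tuning-free predictor attains this factor for every system, and it keeps the same factor against stable observers under adversarial disturbances.

The lower-order terms have not been optimized. The constant $\alpha$ can be exponential in the state dimension, and smaller powers of $\log T$ are known in the non-explosive settings of [5,12]. Algorithm 1 uses polynomially many exact arithmetic operations and stores the whole record. Bounded-memory implementations and the optimal constants for multi-step prediction remain to be studied.

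## Appendix: Proof of Lemma 2

The letter $c$ denotes constants that do not depend on $T$, $Y$ or $\theta\in U$.

*Coordinates.* Near $\theta_\star$, the eigenvalues $\lambda_j$ of $A$ are analytic functions of $\theta$. So are the eigenvectors $\xi_j$, normalized so that $\gamma_j=C\xi_j$ has first entry one. Real eigenvalues stay real, and conjugate pairs stay conjugate. Let $V=[\xi_1\ \cdots\ \xi_n]$.

Map $\theta$ to the list of all $\lambda_j$, all $\xi_j$ and the last $p-1$ entries of all $\gamma_j$, keeping one member of each conjugate pair. The list has $n^2+np$ real coordinates. The map has the smooth left inverse
$$A=V\,\mathrm{diag}(\lambda_j)\,V^{-1},\qquad C=[\gamma_1\ \cdots\ \gamma_n]\,V^{-1},$$
so it is a diffeomorphism near $\theta_\star$.

Choose $U$ so small that this map distorts volume by a bounded factor and, for some $\delta>0$,
$$\big||\lambda_j(\theta)|-1\big|\ge\delta,\qquad|\lambda_j(\theta)-\lambda_l(\theta')|\ge\delta\qquad(j\ne l,\ \ \theta,\theta'\in U).$$
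Let $\lambda_1,\dots,\lambda_k$ be the eigenvalues outside the unit circle. Define $\mathcal E_T$ as the set of $(\theta,Y)$ for which there are $\omega_1,\dots,\omega_k\in\mathbb C$ with
$$T^{-2}\le|\omega_j|\le T,\qquad\Big\|y(t)-\sum_{j\le k}\gamma_j\omega_j\lambda_j^t\Big\|\le T\quad(0\le t<T).\tag{16}$$
This set is closed, because the $\omega_j$ range over a compact set.

*Proof of (11).* Let $\ell_j^\top$ be row $j$ of $V^{-1}$. Put $\chi_j=\ell_j^\top x$ and $\zeta_j=\ell_j^\top(Bu+w)$. Then
$$\chi_j(t+1)=\lambda_j\chi_j(t)+\zeta_j(t),\qquad y=\sum_{j\le n}\gamma_j\chi_j+Du+v.$$
For $j\le k$, set $\omega_j=\chi_j(0)+\sum_{\tau\ge0}\lambda_j^{-\tau-1}\zeta_j(\tau)$, so that
$$\chi_j(t)-\omega_j\lambda_j^t=-\sum_{\tau\ge t}\lambda_j^{t-\tau-1}\zeta_j(\tau).$$
These differences, the $\omega_j$, the stable coordinates $\chi_j(t)$ with $j>k$, and $Du(t)+v(t)$ are all Gaussian. Their means and variances are bounded uniformly in $t$ and $\theta\in U$. By a union bound, the upper bounds in (16) fail with probability at most $cT^{-2}$.

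Moreover, $\omega_j$ is the sum of $\lambda_j^{-1}\ell_j^\top w(0)$ and an independent Gaussian term. Since $\Sigma_w\succ0$, its real or imaginary part has variance at least $1/c$. Hence $\mathbb P_\theta(|\omega_j|<T^{-2})\le cT^{-2}$, which proves (11).

*Proof of (12).* The claim is trivial if $k=0$, or if no $\theta$ has $(\theta,Y)\in\mathcal E_T$. Otherwise fix such a $\theta$. Let $\theta'$ be any other, and mark its quantities by primes. By (16),
$$\Big\|\sum_{l\le k}\gamma_l\omega_l\lambda_l^t-\sum_{l\le k}\gamma'_l\omega'_l(\lambda'_l)^t\Big\|\le2T\qquad(0\le t<T).$$
Fix $j\le k$ and let
$$\Pi(\lambda)=\prod_{l\le k,\ l\ne j}(\lambda-\lambda_l)(\lambda-\lambda_l').$$
This polynomial has degree $2k-2$ and bounded coefficients, and $|\Pi(\lambda_j)|\ge\delta^{2k-2}$. Applying it to the sequence above, as a polynomial in the forward shift, removes all terms with $l\ne j$. With
$$\eta(t)=\Pi(\lambda_j)\,\omega_j\lambda_j^t,\qquad\eta'(t)=\Pi(\lambda'_j)\,\omega'_j(\lambda'_j)^t,$$
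we obtain $\|\gamma_j\eta(t)-\gamma'_j\eta'(t)\|\le cT$ for $0\le t\le T-2k+1$. The first entry gives $|\eta(t)-\eta'(t)|\le cT$ on the same range.

Now use, at $t=T-2k$, the identities
$$(\lambda_j-\lambda_j')\,\eta(t)=[\eta(t+1)-\eta'(t+1)]-\lambda_j'[\eta(t)-\eta'(t)],$$
$$(\gamma_j-\gamma_j')\,\eta(t)=[\gamma_j\eta(t)-\gamma_j'\eta'(t)]-\gamma_j'[\eta(t)-\eta'(t)].$$
Both right sides have norm at most $cT$, while $|\eta(T-2k)|\ge|\lambda_j|^T/(cT^2)$. Therefore
$$|\lambda_j-\lambda_j'|+\|\gamma_j-\gamma_j'\|\le cT^3|\lambda_j|^{-T}\qquad(j\le k).\tag{17}$$

Inequality (17) restricts $p$ real coordinates for each real explosive eigenvalue, and $2p$ for each explosive conjugate pair. The remaining coordinates are bounded. So the set of all such $\theta'$ has volume at most
$$c\prod_{j\le k}\big(T^3|\lambda_j|^{-T}\big)^p=cT^{3pk}M(\theta)^{-pT}.$$
On this set, (17) also gives, for large $T$,
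$$M(\theta')^{pT}\le M(\theta)^{pT}\big(1+cT^3(1+\delta)^{-T}\big)^{kpT}\le2M(\theta)^{pT}.$$
Multiplying the two bounds proves (12). $\square$
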